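# Deleting elements from an additive basis: the problems of Erdős–Graham, Nathanson and Grekos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(h,k)$ be the largest order of an asymptotic basis obtained by deleting $k$ elements from an asymptotic basis of order at most $h$. For every $k$ we prove that $X(h,k)\sim h^{k+1}/((k+1)!\,\theta_{k+1})$, where $\theta_d$ is the lattice covering density of the $d$-simplex. This holds in $\mathbb N$ and in every abelian group of infinite exponent. For the Erdős–Graham function we obtain the exact value $X_{\mathbb N}(h,1)=\lfloor h(h+4)/3\rfloor$ for all large $h$. We also show that Grekos' function, previously known to lie between $h+1$ and $2h$, equals $2h-2$ or $2h-1$.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. Following Bienvenu, Girard and Lê [BGL], let $T$ be a *translatable semigroup*. This is an infinite subsemigroup of an abelian group $G=T-T$ that differs from each of its translates by a finite set. The main examples are $\mathbb N$ and the infinite abelian groups.

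We write $nA$ for the $n$-fold sumset, with $0A=\{0\}$. "Almost all" means all but finitely many, and $X\subseteq^*Y$ means that $X\setminus Y$ is finite. For $A\subseteq G$, let $\operatorname{ord}A$ be the least $n$ with $T\subseteq^* nA$. It is invariant under translation of $A$. The set $A$ is a *basis* if its order is finite. Letting $A$ range over the subsets of $T$ of order at most $h$, define:

- $X_T(h,k)$, the largest finite value of $\operatorname{ord}(A\setminus F)$ with $F\subseteq A$ and $|F|=k$. We put $X_T(h)=X_T(h,1)$.
- $S_T(h)$, the least $s$ such that every such $A$ has $\operatorname{ord}(A\setminus\{a\})\le s$ for almost all $a\in A$.

### Previous results

Erdős and Graham [EG] proved $X_{\mathbb N}(h)\asymp h^2$ and asked for the asymptotic constant. After work of Grekos and Nash, Plagne [P] obtained
$$\left\lfloor\frac{h(h+4)}3\right\rfloor\le X_{\mathbb N}(h)\le\frac{h(h+1)}2+\left\lceil\frac{h-1}3\right\rceil. \tag{1}$$
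A machine-generated proof that $X_{\mathbb N}(h)/h^2\to1/3$ may have been announced online in 2026. We have not seen it, and we claim no priority for that special case.

For general $k$ the problem is due to Nathanson. Nash and Nathanson [NN] proved $X_{\mathbb N}(h,k)\asymp_k h^{k+1}$. The best upper bound, due to Nash, is $(1+o(1))h^{k+1}/(k+1)!$; see [Far]. The known lower bounds come from bases of cyclic groups; see Jia's survey [J]. For arbitrary $T$, the best upper bound is $O_k(h^{2k+1})$ [BGL].

For Grekos' function, Cassaigne and Plagne [CP] proved $h+1\le S_{\mathbb N}(h)\le2h$ and $S_{\mathbb N}(2)=3$. The upper bound was extended to all $T$ in [LLP, BGL]. Finding the asymptotic behaviour of $S_T(h)$ for any one $T$ is posed as an open problem in [BGL]. The recent constructions for Erdős Problem 881 [GC, Y] give deletions after which $h+1$ summands do not suffice.

### New results

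Let $\Delta_d=\{x\in\mathbb R_{\ge0}^d:\sum x_i\le1\}$, and let $\theta_d$ be its lattice covering density. Put
$$c_k=\frac1{(k+1)!\,\theta_{k+1}}=\sup\{\det\Lambda:\ \Lambda\text{ a lattice},\ \Delta_{k+1}+\Lambda=\mathbb R^{k+1}\}.$$

**Theorem 1.** *Fix $k\ge1$ and let $h\to\infty$. Uniformly in $T$,*
$$X_T(h,k)\le c_k(h+k+1)^{k+1}+O_k(h).$$
*If $G$ has infinite exponent, in particular if $T=\mathbb N$, then $X_T(h,k)\sim c_kh^{k+1}$.*

When $G$ has finite exponent, $X_T(h,k)=O_{G,k}(h)$ by [BGL], so the hypothesis is necessary. Fáry [Fá] proved $\theta_2=3/2$, that is, $c_1=1/3$. Xue's recent computer-assisted determination $\theta_3=125/63$ [X], which our proofs do not use, turns the case $k=2$ into $X_{\mathbb N}(h,2)\sim\frac{21}{250}h^3$.

**Theorem 2.** *There is an absolute constant $h_0$ such that, for all $h\ge h_0$ and all $T$,*
$$X_T(h)\le X_{\mathbb N}(h)=\left\lfloor\frac{h(h+4)}3\right\rfloor.$$

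**Theorem 3.** *For every $h\ge2$,*
$$2h-2\le S_{\mathbb N}(h)\le2h-1.$$
*The upper bound holds for every $T$.*

We do not compute $h_0$, and for $h\ge3$ we do not decide between the two values in Theorem 3.

Theorems 1 and 2 rest on an inverse theorem (Proposition 8): if deletion produces a basis of very large order, then a single character accounts for that order up to $O(h)$. The proof of Theorem 3, in Sections 6 and 7, is independent of this.

## 2. Tools

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ denote distance to $0$. Characters take values in $\mathbb T$. Let $K\supseteq G$ be the Bohr compactification of the discrete group $G$, with Haar probability measure $\mu$. In Sections 2–5, closures are taken in $K$.

Finitely many $G$-translates of any nonempty open $U\subseteq K$ cover $K$. Translatability therefore shows that $T\cap U$ is infinite. In particular, $T\cap U\subseteq^*X$ implies $U\subseteq\overline X$.

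Besides (1) and $c_1=1/3$, we use three published results.

**(K)** (Kneser [K].) Let $P,C$ be nonempty compact subsets of a compact abelian group with $\mu(P+C)<\mu(P)+\mu(C)$. Then the stabiliser $H$ of $P+C$ is open, and $\mu(P+C)=\mu(P+H)+\mu(C+H)-\mu(H)$.

**(F)** (Bogolyubov–Følner [Fø].) If finitely many translates of $D\subseteq G$ cover $G$, then $2D-2D\supseteq G\cap U$ for some neighbourhood $U$ of $0$ in $K$.

**(C)** ([FYAV]; see also [Fi, §2].) Let $h\ge2$ and $\beta_0,\beta_1\in\mathbb Z/N\mathbb Z$. If every residue is $n_0\beta_0+n_1\beta_1$ with $n_0,n_1\in\mathbb N$ and $n_0+n_1\le h$, then $N\le\lfloor h(h+4)/3\rfloor+1$.

**Lemma 4.** *Let $C\ni0$ be a compact set generating a dense subgroup of a compact abelian group. If $n\ge1$ and $nC$ is not the whole group, then $(n+1)\mu(C)/2\le\mu(nC)<1$.*

*Proof.* A proper compact subset has measure less than $1$. So it suffices to show that $\mu(P+C)\ge\mu(P)+\mu(C)/2$ whenever $P+C$ is proper. We may assume that (K) applies. The stabiliser $H$ is then open and proper, so $C$ meets at least two of its cosets. Hence $\mu(C+H)-\mu(H)\ge\mu(C)/2$. ∎

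Call $E\subseteq G$ *syndetic* if $T\subseteq^*E+Y$ for some finite $Y\subseteq G$. The next lemma passes from closures back to actual sums. Its use of an ultrafilter is inspired by Beiglböck [B].

**Lemma 5.** *Let $E$ be syndetic, $D\subseteq G$, and $Z\subseteq K$ compact. If $Z-9\overline E\subseteq\overline D$, then $T\cap Z\subseteq^*D+9E$.*

*Proof.* Let $T\subseteq^*E+Y$ with $Y$ finite. Take a nonprincipal ultrafilter $\mathcal U$ on $T$, with limit $\xi\in K$, and put
$$E'=\{g\in G: x+g\in E\text{ for }\mathcal U\text{-most }x\}.$$
Then $E'+Y=G$ and $\xi+E'\subseteq\overline E$.

The sets $(E'+y)\cap(-E'-y')$ with $y,y'\in Y$ cover $G$. One of them, say $C$, has positive measure for an invariant mean on $G$. A maximal family of disjoint translates of $C$ is finite, so finitely many translates of $C-C$ cover $G$. Since $C-C\subseteq2E'+y+y'$, (F) gives a nonempty open $U\subseteq K$ with $G\cap U\subseteq8E'$. Consequently $U+8\xi\subseteq8\overline E$.

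Choose a nonempty open $V\subseteq U+8\xi$ such that $V-8x\subseteq U$ for all $x$ near $\xi$. For $w\in Z-\overline E$, the open set $w-V$ lies in $\overline D$, so it meets $D$. By compactness, $Z-\overline E\subseteq D_0+V$ for some finite $D_0\subseteq D$. Fix $x\in T$ satisfying
$$V-8x\subseteq U,\qquad 8x+\big((Y-D_0)\cap U\big)\subseteq8E.$$
Both conditions hold for $\mathcal U$-most $x$.

For almost all $z\in T\cap Z$ we can write $z-8x=e+y$ with $e\in E$ and $y\in Y$. We can also write $z-e=d+v$ with $d\in D_0$ and $v\in V$. Then $y-d=v-8x\in U$, so $v\in8E$. Thus $z=d+e+v\in D+9E$. ∎

## 3. An inverse theorem

Let $B$ be a basis. Then $(\operatorname{ord}B)\overline B=K$, so every translate of $\overline B$ generates $K$.

The *width* of a nonzero character $\chi$ of $K$ is the length $\varepsilon>0$ of a shortest closed arc containing $\chi(\overline B)$. When $\varepsilon<1$ we write
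$$W=1/\varepsilon,\qquad \chi(b)=\beta+\varepsilon\phi(b)\quad(b\in\overline B), \tag{2}$$
where $\phi:\overline B\to[0,1]$ is continuous and takes both values $0$ and $1$.

Thus $\beta$ and $\varepsilon$ lie in the closed subgroup $\chi(K)$. It follows that $\chi(K)+[0,\varepsilon]=\mathbb T$, and that $\mu(\chi^{-1}(J))=\varepsilon$ for every half-open arc $J$ of length $\varepsilon$. The first fact gives $\operatorname{ord}B\ge W-1$, so the widths have a positive infimum. Call $\chi$ *narrow* if its width is less than $1$ and less than twice this infimum.

We first find a character of roughly the right width, by a Fourier argument in the style of Freiman's rectification method.

**Lemma 6.** *For each $c>0$ there are $c',m_0>0$ with the following property. Suppose $m\ge m_0$, $T\subseteq^*hB+Y$ with $|Y|\le m$, and $chm\le\operatorname{ord}B<\infty$. Then some nonzero character has width at most $1/(c'hm)$.*

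*Proof.* Translate so that $0\in B$, and put $C=h\overline B$. Then $\mu(C)\ge1/m$. Let $n=\lfloor cm\rfloor-10$. We have $nC\ne K$, since otherwise Lemma 5 with $E=hB$ and $D=nhB$ gives $\operatorname{ord}B\le(n+9)h$.

Fix an integer $L$ that is large in terms of $c$. Put $j=\lfloor n/(2L)\rfloor$ and $P=jC$. For large $m$ we have $j\ge cm/(5L)$. Since $2LP\ne K$, Lemma 4, applied to $C$ and to $2P$, gives
$$\mu(P)\ge\frac c{10L},\qquad\mu(2P)\le\frac2L.$$

Let $f=1_{2P}/\mu(2P)$. Its $L$-fold convolution equals its absolutely convergent Fourier series and vanishes somewhere. By Parseval's identity,
$$1\le\sum_{\chi\ne0}|\hat f(\chi)|^L\le\frac{10L}c\max_{\chi\ne0}|\hat f(\chi)|^{L-2}.$$
So some $\chi\ne0$ has $|\hat f(\chi)|\ge1-\eta$, where $\eta=1-(c/(10L))^{1/(L-2)}$ tends to $0$ as $L\to\infty$.

Put $g=e^{2\pi i\chi}$. For a suitable $\zeta$ of modulus $1$ we have $\int_{2P}|g-\zeta|^2\le2\eta\mu(2P)$. If $x\in P$, then $P$ and $x+P$ both lie in $2P$. Hence
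$$|g(x)-1|\,\mu(P)^{1/2}=\|g(x+\cdot)-g\|_{L^2(P)}\le2\big(2\eta\mu(2P)\big)^{1/2}.$$
As $\mu(2P)/\mu(P)\le20/c$, a large enough $L$ ensures $\|\chi(x)\|<1/6$ on $P$.

For $b\in\overline B$, the multiples $b,2b,\dots,jhb$ all lie in $P$. This forces $\|\chi(b)\|<1/(6jh)$, so the width is at most $1/(3jh)$. ∎

Next we show that sumsets of $B$ fill the fibres of a narrow character. With notation (2) and an integer $1\le d\le h$, put
$$E_d=\Big\{x_1+\dots+x_h:\ x_i\in B,\ \sum\phi(x_i)\le d\Big\}.$$

**Lemma 7.** *Let $\chi$ be narrow. Suppose $E_d$ is syndetic and $\mu(\overline{E_d})\ge2(d+1)\varepsilon/R$ for a positive integer $R$. Then, for $n\ge(R+10)h$, the set $nB$ contains almost all $x\in T$ with*
$$\chi(x)\in n\beta+\varepsilon\,[(R+9)d,\ n-(R+9)h].$$

*Proof.* Choose $b_0,b_1\in\overline B$ with $\phi(b_i)=i$. Define
$$\widetilde K=\{(x,t)\in K\times\mathbb R:\chi(x)=\varepsilon t\bmod1\},\qquad\widetilde B=\{(b-b_0,\phi(b)):b\in\overline B\}.$$
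The compact set $\widetilde B\subseteq\widetilde K$ contains $0$ and $v=(b_1-b_0,1)$.

We claim that $\widetilde B$ generates a dense subgroup of $\widetilde K$. Let $\psi$ be a character of $\widetilde K$ vanishing on $\widetilde B$. It extends to $K\times\mathbb R$, so $\psi(x,t)=\chi'(x)-\lambda t$ for a character $\chi'$ and a real $\lambda$. Subtracting an integer multiple of $\chi(x)-\varepsilon t$, we may assume $|\lambda|\le\varepsilon/2$. Then $\chi'(\overline B)$ lies in an arc of length $\varepsilon/2$, and narrowness forces $\chi'=0$. Now $\psi(v)=0$ gives $\lambda=0$, proving the claim.

The projection $\widetilde K\to K$ is a covering homomorphism, so $\mu$ lifts to a Haar measure on $\widetilde K$. Each slab $\{j\le t<j+1\}$ has measure $\varepsilon$ and is a fundamental domain for the compact group $\widetilde K/\mathbb Zv$.

Put $\widetilde E=h\widetilde B\cap\{t\le d\}$. This compact set contains $\widetilde B$ and lies in $d+1$ slabs. Its projection to $K$ contains $\overline{E_d}-hb_0$. Its image in $\widetilde K/\mathbb Zv$ therefore has normalised measure at least $2/R$. By Lemma 4,
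$$R\widetilde E+\mathbb Zv=\widetilde K.$$

Put $n'=n-9h$, and let $(x,t)\in\widetilde K$ satisfy $Rd\le t\le n'-Rh$. Write $(x,t)=y+iv$ with $y\in R\widetilde E$. The last coordinate of $y$ lies in $[0,Rd]$, so $0\le i\le n'-Rh$. Hence $(x,t)\in n'\widetilde B$. Projecting gives
$$n'\overline B\supseteq\chi^{-1}\big(n'\beta+\varepsilon[Rd,n'-Rh]\big).$$
Since $\chi(9\overline{E_d})\subseteq9h\beta+\varepsilon[0,9d]$, Lemma 5 with $E=E_d$ and $D=n'B$ finishes the proof. ∎

**Proposition 8.** *Under the hypotheses of Lemma 6, with $m_0$ large enough, there is a narrow character such that*
$$W-1\le\operatorname{ord}B\le W+O_c(h).$$

*Proof.* By Lemma 6 we can choose a narrow character with $W\ge c'hm$. The set $E_h=hB$ is syndetic, and $\mu(\overline{E_h})\ge1/m\ge c'h\varepsilon$. Apply Lemma 7 with $d=h$, $R=\lceil4/c'\rceil$ and $n=\lceil W\rceil+2(R+9)h$. The arc in that lemma is then all of $\mathbb T$. ∎

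## 4. Proof of Theorem 1

The link between Cayley digraphs and lattice coverings by simplices is well known [DF]. We need the following version.

**Lemma 9.** *Let $\alpha_1,\dots,\alpha_k\in\mathbb T$ and $W,s>0$. Suppose every point of $\mathbb T$ equals $\sum n_i\alpha_i+t/W$ for some $n_i\in\mathbb N$ and real $t\ge0$ with $\sum n_i+t\le s$. Then $W\le c_k(s+k)^{k+1}$.*

*Proof.* The map $\mathbb Z^k\times\mathbb R\to\mathbb T$ given by $(n,t)\mapsto\sum n_i\alpha_i+t/W$ has as its kernel a lattice $\Lambda$ of determinant $W$. By hypothesis, $s\Delta_{k+1}+\Lambda\supseteq\mathbb Z^k\times\mathbb R$. Adding $[0,1]^k\times\{0\}$ gives $(s+k)\Delta_{k+1}+\Lambda=\mathbb R^{k+1}$. ∎

### The upper bound

Let $\operatorname{ord}A\le h$ and $F=\{f_1,\dots,f_k\}\subseteq A$, and suppose $B=A\setminus F$ is a basis. Fix $b\in B$. Since $hF$ is finite,
$$T\subseteq^*hB+Y,\qquad Y=\bigcup_{0\le j<h}j(F-b),\qquad |Y|\le\binom{h+k-1}k\le h^k.$$
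We may assume $\operatorname{ord}B\ge c_kh^{k+1}$. For large $h$, Proposition 8 with $m=h^k$ gives a character $\chi$ with $\operatorname{ord}B\le W+O_k(h)$.

We have $h(\overline B\cup F)=K$ and $\chi(K)+[0,\varepsilon]=\mathbb T$. So Lemma 9 applies with $\alpha_i=\chi(f_i)-\beta$ and $s=h+1$. It gives $W\le c_k(h+k+1)^{k+1}$, as required.

### The lower bound

As in the constructions for $\mathbb N$ (see [J]), we start from a basis of a cyclic group. Put $d=k+1$ and fix $0<c<c_k$.

The covering radius $\rho(\Lambda)=\min\{s:s\Delta_d+\Lambda=\mathbb R^d\}$ is continuous and homogeneous in $\Lambda$. So there is a lattice $\Lambda\subseteq\mathbb Z^d$ with $\det\Lambda>c\rho(\Lambda)^d$. Take a triangular basis of it, with $v_j\in\operatorname{span}(e_j,\dots,e_d)$. For a large integer $t$, let $\Lambda_t$ have basis
$$tv_1,\quad tv_2+e_1,\quad\dots,\quad tv_d+e_{d-1}.$$
Then $t^{-1}\Lambda_t\to\Lambda$, and $\mathbb Z^d/\Lambda_t$ is generated by $e_d$. For every large $h$ we can choose $t$ with $\rho(\Lambda_t)\le h-2$ and $N=\det\Lambda_t\ge ch^d$. Thus there are integers $a_1,\dots,a_k$ such that every residue modulo $N$ has the form
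$$n_0+\sum_{i=1}^kn_ia_i,\qquad n_i\in\mathbb N,\quad\sum_{i=0}^kn_i\le h-2. \tag{3}$$

A compact abelian torsion group has finite exponent, by Baire's theorem. Since $G$ has infinite exponent, its dual therefore contains an element $\chi$ of infinite order, and $\chi(K)=\mathbb T$. Choose distinct $f_1,\dots,f_k\in T$ with $\|\chi(f_i)-a_i/N\|\le1/(4hN)$. Put
$$F=\{f_1,\dots,f_k\},\qquad B=\{x\in T\setminus F:\chi(x)\in(0,1/N)\}.$$

For $n\ge2$, any compact interval $I\subset(0,n/N)$ is covered modulo $1$ by finitely many translates of $(0,1/N)$ by points of $\chi((n-1)B)$. Hence
$$T\cap\chi^{-1}(I)\subseteq^*nB. \tag{4}$$
So $B$ is a basis. Its order is at least $N$, because $\chi(nB)$ misses an arc when $n<N$.

Every $x\in T$ has $\chi(x)\in\frac1N[j+\frac12,j+\frac32]$ for some residue $j$. Represent $j$ as in (3). Then
$$\chi\Big(x-\sum_{i=1}^kn_if_i\Big)\in\tfrac1N\big[n_0+\tfrac14,\ n_0+\tfrac74\big].$$
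Apply (4) with $n=h-\sum_{i=1}^kn_i\ge n_0+2$. It follows that almost all $x\in T$ lie in $h(B\cup F)$. Thus $X_T(h,k)\ge N\ge ch^{k+1}$. ∎

## 5. Proof of Theorem 2

By (1), only the upper bound needs proof. Throughout, $h$ is large and implied constants are absolute.

Translate so that the deleted element is $0$. The remaining basis $B$ satisfies $T\subseteq^*\bigcup_{i=1}^hiB$. Suppose, for a contradiction, that $M=\operatorname{ord}B>h(h+4)/3$. As in Section 4, Proposition 8 gives a narrow character $\chi$ with $W\ge h^2/3-O(h)$.

With notation (2), define for real $u<h$
$$\Sigma(u)=\{i\beta+\varepsilon t:\ i\in\mathbb Z,\ t\in\mathbb R,\ u\le t\le i\le h\}\subseteq\mathbb T.$$
Then $\Sigma(0)\supseteq\chi(K)$, and so $\Sigma(-1)=\mathbb T$. Lemma 9, in the variables $h-i$ and $t-u$, gives
$$\Sigma(u)=\mathbb T\quad\Longrightarrow\quad3W\le(h+1-u)^2. \tag{5}$$

**Step 1: $M\le W+O(1)$.** By (5), there is a bounded positive integer $u$ with $\Sigma(u)\ne\mathbb T$. Choose $\gamma\notin\Sigma(u)$. The arc $J=\gamma+[0,\varepsilon)$ misses $\Sigma(u+1)$. So almost every $x\in T\cap\chi^{-1}(J)$ is a sum $x_1+\dots+x_i$ of elements of $B$ with $\sum\phi(x_j)<u+1$, where $i$ belongs to
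$$I=\{1\le i\le h:\ (i\beta+\varepsilon[0,u+1])\cap J\ne\emptyset\}.$$

If two elements of $I$ differ by $p>0$, then $\|p\beta\|\le(u+2)\varepsilon$. Grouping the indices $i$ modulo $p$, we can cover $\Sigma(-1)=\mathbb T$ by $p$ arcs of length $\varepsilon(h+1)(1+(u+2)/p)$. Thus $W\le(h+1)(p+u+2)$, which forces $p\ge h/4$. Therefore $|I|\le4$.

Put $d=u+2$, and choose $b\in B$ with $\phi(b)\le1/h$. Padding the sums with copies of $b$ gives
$$T\cap\chi^{-1}(J)\subseteq^*\bigcup_{i\in I}\big(E_d-(h-i)b\big).$$
The interior of $\chi^{-1}(J)$ has measure $\varepsilon$. Hence $E_d$ is syndetic and $\mu(\overline{E_d})\ge\varepsilon/4$. So Lemma 7 applies with $R=8(d+1)$.

The same argument applies to $-\chi$, which replaces $\phi$ by $1-\phi$. For $n\ge2(R+9)h$ the two resulting arcs overlap. Thus $nB$ contains almost all $x\in T$ with
$$\chi(x)\in n\beta+\varepsilon[(R+9)d,\ n-(R+9)d].$$
Taking $n=\lceil W\rceil+2(R+9)d$ proves Step 1.

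**Step 2: $B$ occupies two residue classes.** Put $H=h+2$. Step 1 gives
$$3W\ge H^2-O(1). \tag{6}$$
By (5), $\Sigma(-1/2)\ne\mathbb T$. So the subgroup $\chi(K)$ has a gap longer than $\varepsilon/2$. Since it contains $\varepsilon$, it is cyclic of order $N=W$.

Identify $\chi(K)$ with $\mathbb Z/N\mathbb Z$. Then $\chi(B)=\{\beta_0,\beta_1\}$ with $\beta_1=\beta_0+1$. Put $B_i=B\cap\chi^{-1}(\beta_i)$. A *representation* of a residue $g$ will mean a pair $(n_0,n_1)\in\mathbb N^2$ with $n_0+n_1\le h$ and $g=n_0\beta_0+n_1\beta_1$. Every residue has one, so (C) gives
$$N-1\le\lfloor h(h+4)/3\rfloor. \tag{7}$$

**Step 3: some residue has just one representation, and this has the form $(n,0)$.** If every residue had a representation with $n_1\ge1$, then (C) would apply with $h-1$, contradicting (6). Choose a residue $g$ all of whose representations have $n_1=0$.

Suppose $g$ has at least two representations, and let $(n,0)$ be the smallest. If $m$ is the order of $\beta_0$, then $n+m\le h$. By (6), $q=N/m>H/3$. The element $\beta_1$ has order $q$ modulo $\langle\beta_0\rangle$. Write $q\beta_1=\sigma\beta_0$.

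The representations of elements of the coset $-\beta_1+\langle\beta_0\rangle$ have $n_1=jq-1$ and $0\le n_0<H-jq$, with $j\ge1$. Only $j=1,2$ are possible. Hence the two intervals
$$I_1=\sigma+[0,H-q),\qquad I_2=2\sigma+[0,H-2q)$$
cover $\mathbb Z/m\mathbb Z$. If $I_2$ were empty, we would have $N\le q(H-q)\le H^2/4$, contradicting (6). So $m\le2H-3q$, and
$$3N\le m(2H-m)=H^2-(H-m)^2.$$
By (6), $m=H+O(1)$. It follows that $n=O(1)$ and $q=H/3+O(1)$.

The intervals $I_1$ and $I_2$ now have lengths $2H/3+O(1)$ and $H/3+O(1)$. As they cover $\mathbb Z/m\mathbb Z$, the second starts within $O(1)$ of the end of the first. So $\sigma\equiv2H/3+O(1)\pmod m$. The least nonnegative residue $n'$ of $n-\sigma$ modulo $m$ is therefore $H/3+O(1)$. But then $(n',q)$ is a representation of $g$, a contradiction.

**Step 4: conclusion.** By Step 3, $T\cap\chi^{-1}(g)\subseteq^*nB_0$, where $n\le h$. Adding fixed elements of $B_0$ and $B_1$ gives
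$$T\cap\chi^{-1}(n_0\beta_0+n_1\beta_1)\subseteq^*n_0B_0+n_1B_1$$
whenever $n_0\ge h$ and $n_1\ge0$. By symmetry, this also holds whenever $n_1\ge h$ and $n_0\ge0$.

Every residue equals $(N-1-j)\beta_0+j\beta_1$ for some $0\le j<N$, and one of these two coefficients is at least $h$. Hence $M\le N-1$. By (7), this contradicts our assumption on $M$. ∎

## 6. The upper bound in Theorem 3

Translate so that $0\in A$, where $T\subseteq^*hA$. In this section $r=h-1$ and $A_b=A\setminus\{b\}$. Call a nonzero $b\in A$ *bad* if $T\setminus(2h-1)A_b$ is infinite.

Suppose there are infinitely many bad elements. We will show that $rA$ contains a translate of every finite subset of $G$, and deduce a contradiction.

**Lemma 10.** *Let $b$ be bad, and let $\Omega\subseteq rA_b$ be finite. Then $z-\Omega\subseteq rA$ for infinitely many $z\in G$. If also $\Omega+b\subseteq hA_b$, then $z-\Omega\subseteq(r-1)A$ for infinitely many $z\in G$.*

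*Proof.* Infinitely many $x\notin(2h-1)A_b$ satisfy $x-\Omega\subseteq hA$. For $y\in\Omega$, write $x-y=ib+w$ with $w\in(h-i)A_b$. The case $i=0$ would put $x$ in $(2h-1)A_b$. Under the extra hypothesis, so would the case $i=1$. Take $z=x-b$ for the first assertion and $z=x-2b$ for the second. ∎

Any finite subset of $rA$ lies in $rA_b$ for some bad $b$. So it has infinitely many reflections inside $rA$. Reflecting twice, it also has infinitely many translates inside $rA$.

For a finite set $F$, let $F^{(r)}$ be the set of sums of $r$ distinct elements of $F$. Call a finite set $\Omega\subseteq G$ *attainable* if there are arbitrarily large finite sets $F$ of bad elements such that
$$\tau+\Omega+F^{(r)}\subseteq rA\quad\text{for some }\tau\in G. \tag{8}$$
Clearly $\{0\}$ is attainable.

**Lemma 11.** *If $\Omega$ is attainable and $D\subseteq A$ is finite, then $\Omega-D$ is attainable.*

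*Proof.* Fix $n\ge r$. Take $F$ very large and $\tau$ as in (8). There are infinitely many choices of $\tau$, so we may assume $0\notin\tau+\Omega$.

Colour each $I\subseteq F$ with $|I|\le r$ by the set
$$\Big\{\omega\in\Omega:\ \tau+\omega+\sum I\in|I|A\Big\}.$$
By Ramsey's theorem, we may pass to a subset and assume that the colour depends only on $|I|$, while $|F|>n+r2^n|\Omega|$.

For $\omega\in\Omega$, let $p(\omega)$ be the least size whose colour contains $\omega$. Then $1\le p(\omega)\le r$. For each $I$ of size $p(\omega)$, fix an expression of $\tau+\omega+\sum I$ as a sum of $p(\omega)$ elements of $A$. This expression uses no element of $I$, since cancelling such an element would contradict the minimality of $p(\omega)$.

Choose $F'\subseteq F$ of size $n$. Then choose $b\in F\setminus F'$ that occurs in none of the expressions with $I\subseteq F'$. Put $\Omega'=\tau+\Omega+F'^{(r)}$, and consider an element $y=\tau+\omega+\sum J$ of $\Omega'$, where $J\subseteq F'$ and $|J|=r$.

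- Take $I\subseteq J$ of size $p(\omega)$, and add the remaining elements of $J$ to its expression. This shows that $y\in rA_b$.
- Take $I$ to consist of $b$ and $p(\omega)-1$ elements of $J$, and again add the remaining elements of $J$. This shows that $y+b\in hA_b$.

By Lemma 10, $z-\Omega'\subseteq(r-1)A$ for some $z$. Hence $z-\Omega'+D\subseteq rA$. Reflecting this set places a translate of $\Omega-D+F'^{(r)}$ inside $rA$. ∎

It follows that $-hD$ is attainable for every finite $D\subseteq A$. Since $T\subseteq^*hA$, every finite subset of $G$ has a translate in some such set $-hD$. So every finite subset of $G$ has a translate in $rA$.

Let $F$ consist of $2h^2$ bad elements. By the Følner property of abelian groups, there is a nonempty finite $\Phi\subseteq G$ such that
$$\Phi'=\Phi+\{ib:0\le i<h,\ b\in F\}$$
has at most $2|\Phi|$ elements. Translate so that $\Phi'\subseteq rA$, and fix an $r$-term expression for each element of $\Phi'$. Some $b\in F$ occurs in at most $r|\Phi'|/|F|<|\Phi|/h$ of these expressions. So there is $y\in\Phi$ with
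$$y+ib\in rA_b\qquad(0\le i<h).$$
Almost every $x\in T$ satisfies $x-y=ib+w$ for some $0\le i<h$ and $w\in hA_b$. Thus $T\subseteq^*(2h-1)A_b$, contradicting the badness of $b$. ∎

## 7. The lower bound in Theorem 3

The case $h=2$ is contained in [CP], so assume $h\ge3$. We work in the 2-adic integers $\mathbb Z_2$, and closures are now taken there. In this section $r=h-2$ and
$$D(X)=rX-rX.$$

### 7.1. Generic blocks

A *block system* is a family of continuous maps $f_{p,i}:\mathbb Z_2\to\mathbb Z_2$, for $p\in\{h-1,h\}$ and $1\le i\le p$, such that $\sum_if_{p,i}(z)=z$ for all $p$ and $z$. The *block* $(p,z)$ has *entries* $f_{p,1}(z),\dots,f_{p,p}(z)$. The *pool* is the compact set of all entries of all blocks.

A *nondegenerate combination* is an expression
$$\sum_{l=1}^m\sum_{i=1}^{p_l}c_{l,i}f_{p_l,i}(z_l),\qquad m\ge1,$$
in which the blocks $(p_l,z_l)$ are distinct and each integer vector $(c_{l,i})_i$ is nonconstant.

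The next lemma is a Baire-category form of the method of Haight [H] and Ruzsa [R]; see also Nathanson [N]. The use of category to build such thin sets goes back to Kaufman and Körner.

**Lemma 12.** *Let $\mathcal N\subseteq\mathbb Z_2$ be meagre. There is a block system none of whose nondegenerate combinations lies in $\mathcal N$. Its pool $P$ satisfies*
$$0\in X,\quad x\notin D(X),\quad x+D(X)\subseteq\mathcal N\quad\Longrightarrow\quad x\notin D(X\cup P). \tag{9}$$

*Proof.* The block systems form a nonempty complete metric space under the uniform metric. Fix a closed nowhere dense set $\mathcal N_0$, lengths $p_l$, nonconstant vectors $c_l$, and clopen sets $Z_l$ such that the sets $\{p_l\}\times Z_l$ are disjoint. Countably many such data cover all cases. By Baire's theorem, it suffices to show that the systems whose combinations with $z_l\in Z_l$ avoid $\mathcal N_0$ form a dense open set.

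Openness follows from compactness. For density, choose for each $l$ two positions $i,i'$ with $\kappa=c_{l,i}-c_{l,i'}\ne0$. On $Z_l$, add a small continuous function $e$ to $f_{p_l,i}$ and subtract it from $f_{p_l,i'}$. This preserves the block sums and changes the $l$-th inner sum by $\kappa e$. Every sufficiently small continuous change of that sum arises in this way.

An arbitrarily small perturbation therefore makes each inner sum locally constant on its set $Z_l$. The whole combination then takes finitely many values. Changing the first inner sum by a suitable small constant moves all of them out of $\mathcal N_0$.

For (9), suppose $x\in D(X\cup P)$, and collect the terms from $P$ by blocks. There are at most $r<h-1$ terms of each sign, so every coefficient vector is zero or nonconstant. The signed sum of these terms lies in $x+D(X)\subseteq\mathcal N$. Hence all the vectors are zero, and $x\in D(X)$, a contradiction. ∎

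We pass from blocks to integers by *rounding*. Fix positive weights $\lambda_1,\dots,\lambda_p$ with sum $1$. For every large integer $n$ there are positive integers $n_i$ with
$$\sum n_i=n,\qquad n_i=\lambda_in+O_h(\sqrt n),\qquad|n_i-f_{p,i}(n)|_2\le2/\sqrt n. \tag{10}$$
Indeed, let $q$ be the power of $2$ in $(\sqrt n/2,\sqrt n]$. For $i<p$, choose $n_i\equiv f_{p,i}(n)\pmod q$ within $q$ of $\lambda_in$. Let $n_p$ be the remainder.

### 7.2. The initial basis

Apply Lemma 12 with $\mathcal N=\mathbb Z$, obtaining a pool $P_0$. By (9), the compact set $D(P_0\cup\{0\})$ contains no nonzero integer. So it is nowhere dense.

Fix a large $n_*$. Let $A_0$ consist of the integers in $[0,n_*]$ and, for each $n>n_*$, the roundings of the block $(h,n)$ with each of the weight vectors
$$(1/h,\dots,1/h)\qquad\text{and}\qquad\big(h^{-5},\dots,h^{-5},\,1-(h-1)h^{-5}\big).$$
Call these the *balanced* and *unbalanced* representations of $n$. Then $hA_0=\mathbb N$, and all accumulation points of $A_0$ lie in $P_0$.

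If $A\subseteq\mathbb N$ differs from $A_0$ by a finite set, then $\overline A\subseteq A\cup P_0$. Hence $D(\overline A)\subseteq\mathbb Z+D(P_0\cup\{0\})$ is meagre. Being compact, $D(\overline A)$ is nowhere dense.

A *state* is a pair $(A,S)$ with the following properties:

- $A\subseteq\mathbb N$ differs from $A_0$ by a finite set, and $hA=\mathbb N$. In particular $0\in A$.
- $S\subseteq A\setminus\{0\}$ is finite.
- For each $b\in S$ we have $b\notin D(V_b)$, where $V_b=\overline{A\setminus\{b\}}$.

The pair $(A_0,\emptyset)$ is a state. We now give two ways to modify a state without changing a prescribed initial segment. Stagewise constructions of this general kind are also used in [GC, Y].

### 7.3. Two extension steps

**Lemma 13.** *For every state $(A,S)$ and every $L$, there is an integer $a>L$ such that $(A\cup\{a\},S\cup\{a\})$ is a state.*

*Proof.* The set
$$D(\overline A)\ \cup\bigcup_{0<|\kappa|\le r}\{z:\kappa z\in S+D(\overline A)\}$$
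is closed and nowhere dense. Choose a positive integer $a>L$ outside it. The required condition for $a$ holds because $a\notin D(\overline A)$.

If the condition failed for some $b\in S$, we would have $b\in\kappa a+D(V_b)$ with $|\kappa|\le r$. The case $\kappa=0$ is excluded because $(A,S)$ is a state. The other cases are excluded by the choice of $a$. ∎

**Lemma 14.** *For every state $(A,S)$, every $a\in S$ and every $L$, there are a state $(A',S)$ and an integer $x>L$ such that*
$$A'\cap[0,L]=A\cap[0,L],\qquad x\notin(2h-3)(A'\setminus\{a\}).$$

*Proof.* Apply Lemma 12 with $\mathcal N=(S\cup\{0\})+D(\overline A)$, obtaining a new block system with pool $P$. By (9),
$$b\notin D(V_b\cup P)\qquad(b\in S). \tag{11}$$

*Selecting blocks.* Put $V=V_a\cup P$. By (11), the compact sets $-rV$ and $a-rV$ are disjoint. Choose a clopen set $Z$ containing the first and missing the second. Select the blocks
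$$(h,z)\ \text{ for }z\notin Z,\qquad(h-1,z-a)\ \text{ for }z\in Z.$$
No selected block has its sum in $-rV$. Let $Q$ be the compact set of entries of the selected blocks. We claim that
$$0\notin(h-1)Q+r(Q\cup V_a). \tag{12}$$

Suppose such a sum vanishes. Assign to each term from $Q$ a selected block and a position in that block. If all positions of some block occur, remove one term for each position. At most $r$ terms remain, and they lie in $V$, which contains $0$. So the sum of this block lies in $-rV$, which is impossible.

Otherwise, the terms from $Q$ form a nondegenerate combination. Its value lies in $-rV_a\subseteq\mathcal N$, which is again impossible. This proves (12).

By compactness, $Q$ has a clopen neighbourhood $Q'$ such that
$$b\notin D(V_b\cup Q')\quad(b\in S),\qquad0\notin(h-1)Q'+r(Q'\cup V_a). \tag{13}$$
The last sumset is compact, so it omits all large powers of $2$. Let $x$ be a sufficiently large power of $2$.

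*The new state.* For each integer $n\in(h^{-3}x,(1+1/h)x]$, round a selected block with equal weights. Use $(h,n)$ if $n\notin Z$, and $(h-1,n-a)$ if $n\in Z$. Let $C$ be the finite set of integers obtained. By (10), for large $x$,
$$C\subseteq Q',\qquad\min C\ge\frac x{2h^4},\qquad\max C\le\frac{h+1}{h(h-1)}x+O_h(\sqrt x).$$
Define
$$A'=\big(A\setminus(h^{-3}x,x]\big)\cup C.$$
For large $x$, this set contains $S\cup\{0\}$ and agrees with $A$ on $[0,L]$. The third condition for a state follows from (13).

To check that $hA'=\mathbb N$, consider four ranges of $n$.

1. If $n\le h^{-3}x$, its representations in $hA$ survive.
2. If $h^{-3}x<n\le(1+1/h)x$, then $n\in hC$ or $n\in a+(h-1)C$.
3. If $(1+1/h)x<n\le2hx$, its unbalanced representation has $h-1$ terms below $h^{-3}x$ and one term above $x$.
4. If $n>2hx$, all terms of its balanced representation exceed $x$.

In the last two ranges, the terms are elements of $A_0$ that tend to infinity with $x$. They therefore belong to $A$, and hence to $A'$. So $(A',S)$ is a state.

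*The missing sum.* Suppose $x$ is a sum of $2h-3$ elements of $A'\setminus\{a\}$. Each term lies in $C$ or is at most $h^{-3}x$. If at most $h-2$ terms lie in $C$, the sum is at most
$$\Big(1-\frac2{h(h-1)}+\frac{2h-3}{h^3}\Big)x+O_h(\sqrt x)<x.$$
So at least $h-1$ terms lie in $C$. Then $x\in(h-1)Q'+r(Q'\cup V_a)$, contrary to the choice of $x$. ∎

### 7.4. Passing to the limit

Start from $(A_0,\emptyset)$ and apply Lemmas 13 and 14 alternately. Arrange that every element ever placed in $S$ is treated by Lemma 14 infinitely often. At each stage, take $L$ larger than the stage number, the previous value of $L$, all elements of $S$, and all integers $x$ produced so far.

The sets stabilise on every bounded interval, giving a limit $A_\infty\subseteq\mathbb N$. Whether $n$ belongs to a sumset depends only on the elements in $[0,n]$. Hence $hA_\infty=\mathbb N$, and for infinitely many $a\in A_\infty$ the set
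$$\mathbb N\setminus(2h-3)(A_\infty\setminus\{a\})$$
is infinite. Each such $a$ has $\operatorname{ord}(A_\infty\setminus\{a\})\ge2h-2$. Therefore $S_{\mathbb N}(h)\ge2h-2$. ∎

## References

[B] M. Beiglböck, An ultrafilter approach to Jin's theorem, *Israel J. Math.* 185 (2011), 369–374.

[BGL] P.-Y. Bienvenu, B. Girard and T. H. Lê, On additive bases in infinite abelian semigroups, arXiv:2002.03919.

[CP] J. Cassaigne and A. Plagne, Grekos' S function has a linear growth, *Proc. Amer. Math. Soc.* 132 (2004), 2833–2840.

[DF] R. Dougherty and V. Faber, The degree-diameter problem for several varieties of Cayley graphs I: the abelian case, *SIAM J. Discrete Math.* 17 (2004), 478–519.

[EG] P. Erdős and R. L. Graham, On bases with an exact order, *Acta Arith.* 37 (1980), 201–207.

[Far] B. Farhi, Upper bounds for the order of an additive basis obtained by removing a finite subset of a given basis, arXiv:0902.3093.

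[Fá] I. Fáry, Sur la densité des réseaux de domaines convexes, *Bull. Soc. Math. France* 78 (1950), 152–161.

[Fi] M. A. Fiol, Comments on "Extremal Cayley digraphs of finite Abelian groups", arXiv:1410.7226.

[FYAV] M. A. Fiol, J. L. A. Yebra, I. Alegre and M. Valero, A discrete optimization problem in local networks and data alignment, *IEEE Trans. Comput.* C-36 (1987), 702–713.

[Fø] E. Følner, Generalization of a theorem of Bogolioùboff to topological abelian groups, *Math. Scand.* 2 (1954), 5–18.

[GC] M. Guillabert and C. Camelo, Erdős Problem #881 has a negative answer at order 17, arXiv:2612.07791.

[H] J. A. Haight, Difference covers which have small k-sums for any k, *Mathematika* 20 (1973), 109–118.

[J] X. Jia, On the exact order of asymptotic bases and bases for finite cyclic groups, in *Additive Number Theory*, Springer, 2010, 179–193.

[K] M. Kneser, Summenmengen in lokalkompakten abelschen Gruppen, *Math. Z.* 66 (1956), 88–110.

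[LLP] V. Lambert, T. H. Lê and A. Plagne, Additive bases in groups, *Israel J. Math.* 217 (2017), 383–411.

[N] M. B. Nathanson, Comparison estimates for linear forms in additive number theory, arXiv:1604.08940.

[NN] J. C. M. Nash and M. B. Nathanson, Cofinite subsets of asymptotic bases for the positive integers, *J. Number Theory* 20 (1985), 363–372.

[P] A. Plagne, À propos de la fonction X d'Erdős et Graham, *Ann. Inst. Fourier* 54 (2004), 1717–1767.

[R] I. Z. Ruzsa, More differences than multiple sums, arXiv:1601.04146.

[X] F. Xue, A criterion for lattice coverings and the lattice covering density of a tetrahedron, arXiv:2611.40050.

[Y] X.-H. Yan, Infinite deletions from asymptotic bases, arXiv:2612.11282.
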